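\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,eucal,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\VI}{\mathbf{VI}}
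\newcommand{\FI}{\mathbf{FI}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ind}{Ind}

\title[Sharp periodicity and stability for finite general linear groups]{Sharp periodicity and stability in the cohomology of finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagpal, Sam and Snowden proved that restriction is a $q$-derivation on the mod $\ell$ cohomology of the groups $\GL_n(\bF_q)$ when $\ell \nmid q$. They deduced that $\rH^t(\GL_n(\bF_q), M_n)$ is eventually periodic in $n$ for a finitely generated $\VI$-module $M$. We lift their derivation to cochains, and obtain the optimal period, which does not depend on $t$, together with a sharp bound on the onset of periodicity. We then remove the hypothesis on $\ell$: when $\ell \mid q$ the cohomology stabilizes, in a range whose slope is optimal for $q=2$. This rests on a structure theorem for $\VI$-modules in describing characteristic.
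\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $q$ be a power of a prime $p$, let $\bG_n=\GL_n(\bF_q)$, and let $\bk$ be a field of characteristic $\ell>0$. A {\bf $\VI$-module} is a functor $M$ from finite dimensional $\bF_q$-vector spaces and linear injections to $\bk$-vector spaces. It gives a representation $M_n=M(\bF_q^n)$ of $\bG_n$ for every $n$. We study how $\rH^t(\bG_n,M_n)$ depends on $n$.

Suppose that $\ell \ne p$. Transfer from parabolic subgroups makes $\bE=\bigoplus_n \rH^*(\bG_n,\bk)$ into an algebra, whose part in cohomological degree $0$ is the $q$-divided power algebra $\bD$. Building on work of Dold \cite{dold} and Nagpal--Snowden \cite{NS} on symmetric groups, Nagpal, Sam and Snowden \cite{NSS} proved two results:
\begin{itemize}
\item Restriction from $\bG_n$ to $\bG_{n-1}$ is a surjective $q$-derivation of $\bE$.
\item If $M$ is finitely generated then $\dim \rH^t(\bG_n,M_n)$ is eventually periodic in $n$.
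\end{itemize}
Their bounds, which are the best that we know of, involve the {\bf degree} $\delta=\delta(M)$, i.e., the degree of $\dim M_n$ as an eventual polynomial in $q^n$. The period they obtain is at least $\ell^{2\delta}(t+4\delta)$. If $M$ is generated in degrees $\le t_0$ and related in degrees $\le t_1$, their range is $n \ge \max(t_0+t_1,t+\delta)$, with $2t$ in place of $t$ when $q=2$.

The case $\ell=p$, called {\bf describing characteristic}, is excluded from \cite{NSS}. The structure theory of $\VI$-modules used there is known to fail in this case \cite{VI1}. The {\it homology} of a finitely generated $\VI$-module does stabilize in any characteristic \cite{PS}, but this does not determine its cohomology, since the duals $M_n^*$ do not form a $\VI$-module.

\subsection{Main results}

We first show that the main theorem of \cite{NSS} already holds for cochains.

\begin{theorem} \label{thm:cochain}
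Suppose $\ell \ne p$. There is a dg algebra $R=\bigoplus_{n \ge 0} R_n$ with cohomology $\bE$, and there are chain maps $d \colon R_n \to R_{n-1}$ inducing restriction, such that
\[
d(fg)=f\,d(g)+q^m d(f)\,g \qquad (f \in R,\ g \in R_m).
\]
\end{theorem}

This refinement allows one to pass to non-trivial coefficients with no loss. Let $w$ be the order of $q$ in $\bk^*$, and put
\[
s(t)=w \left\lfloor \frac{t+1}{2w} \right\rfloor \le \frac{t+1}{2}.
\]
Let $h(M)$ be the largest degree in which $M$ has non-zero local cohomology (or $-1$ if there is none). Gan and Li \cite{GL} proved that $h(M)<t_0+t_1$.

\begin{theorem} \label{thm:period}
Suppose $\ell \ne p$. Let $\delta \ge 0$, and let $P$ be the smallest of the numbers $1,w,w\ell,w\ell^2,\ldots$ that exceeds $\delta$. For a finitely generated $\VI$-module $M$ of degree $\le \delta$, and for $t \ge 0$ and $n>h(M)$, there is a natural surjection
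\[
\nabla \colon \rH^t(\bG_{n+P},M_{n+P}) \to \rH^t(\bG_n,M_n).
\]
It is an isomorphism if $n \ge \delta+s(t)$.
\end{theorem}

Thus one period $P \le \max(w,\ell\delta)$ works for all $t$. It is optimal for every $q$, $\ell$ and $\delta$. The bound $\delta+s(t)$ is optimal for every $t$ when $\delta \ge w$, and for infinitely many $t$ otherwise (Proposition~\ref{prop:sharp}).

Now suppose $\ell=p$. Then $\bD$ is a polynomial ring $\bk[x]$, and it still acts on $\bigoplus_n \rH^t(\bG_n,M_n)$ by transfer. Put $\alpha=1$ if $q \ne 2$, and $\alpha=3/2$ if $q=2$.

\begin{theorem} \label{thm:stable}
Suppose $\ell=p$. For every $g$ there is an integer $N$, depending only on $q$ and $g$, with the following property. If $M$ is a $\VI$-module presented in degrees $\le g$, then
\[
x \colon \rH^t(\bG_n,M_n) \to \rH^t(\bG_{n+1},M_{n+1})
\]
is an isomorphism for all $t \ge 0$ and $n \ge \alpha t+N$. In particular, if $M$ is finitely generated then $\bigoplus_n \rH^t(\bG_n,M_n)$ is a finitely generated $\bD$-module.
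\end{theorem}

Eventual periodicity therefore holds with no assumption relating $\ell$ and $q$.

\begin{remark}
The slope $\alpha$ is the best one known for trivial coefficients \cite{GKRW}. For $q=2$ it is optimal: Wang \cite{wang} has shown that $\rH_{8i+1}(\bG_{12i+2},\bF_2) \ne 0$ for all $i$, while the stable homology vanishes in positive degrees. For $q \ne 2$ the optimal slope is not known even for trivial coefficients, and we do not determine it. We also have no explicit value for $N$.
\end{remark}

\subsection{Applications}

For a partition $\mu$, let $\bM_{\mu[n]}$ be the unipotent Specht module of $\bG_n$ labeled by $(n-|\mu|,\mu_1,\mu_2,\ldots)$.

\begin{corollary} \label{cor:specht}
Suppose $\ell \ne p$, and let $P$ be the smallest of $1,w,w\ell,\ldots$ that exceeds $|\mu|$. Then $\rH^t(\bG_{n+P},\bM_{\mu[n+P]}) \cong \rH^t(\bG_n,\bM_{\mu[n]})$ for $n \ge |\mu|+\max(|\mu|,s(t))$.
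\end{corollary}

The period found for these modules in \cite{NSS} is exponential in $|\mu|$ and unbounded in $t$. The structure theorem behind Theorem~\ref{thm:stable} also has consequences of its own.

\begin{corollary} \label{cor:structure}
Suppose $\ell=p$.
\begin{enumerate}[\rm \indent (a)]
\item The Castelnuovo--Mumford regularity of a $\VI$-module presented in degrees $\le g$ is bounded by a function of $q$ and $g$.
\item If $M$ is finitely generated then $\dim M_n$ is a polynomial in $n$ and $q^n$ for $n \gg 0$.
\end{enumerate}
\end{corollary}

The counterparts of these statements for $\ell \ne p$ are due to Gan--Li \cite{GL} and Nagpal \cite{VI1}.

\subsection{Overview of the proof}

Cochains of $\bG_n$ can be modeled by functions on tuples of framed flags. A framed flag passes canonically to every subquotient. The transfer product thus becomes a strictly associative convolution, as in a Hall algebra, and Theorem~\ref{thm:cochain} becomes a count of subspaces. Up to finitely many degrees, the cochains of $M$ form an $R$-module built from free modules generated in weights $\le \delta$. The operator $d^P$ commutes with left multiplication by elements of such small weight, so it acts on a truncated bar resolution. This gives $\nabla$. The idea of using an iterate of $d$ is due to Nagpal and Snowden \cite{NS}, who applied it to cohomology rather than cochains. See \cite{KM} for a chain-level approach to periodicity for configuration spaces.

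When $\ell=p$, we show that every $\VI$-module presented in finite degrees is built from torsion modules and modules parabolically induced from polynomial functors. The latter are versions of Djament's Grassmannian functors \cite{djament}. Our structure theorem is modeled on the picture predicted for generic representations by the strong forms of the artinian conjecture \cite{powell,djament}. To prove it, we isolate one component of a sum indexed by a Grassmannian by taking repeated differences, a device used for induced modules by Nagpal \cite[\S 2]{VI2}. The new step is to show that the resulting error is smaller than the module we began with. This uses an Artin--Rees lemma derived from Cohen's theorem on symmetric ideals.

\subsection{Outline}

In \S\ref{s:cochain} we prove Theorem~\ref{thm:cochain}. In \S\ref{s:period} we prove Theorem~\ref{thm:period}, its sharpness, and Corollary~\ref{cor:specht}. The structure theorem and Corollary~\ref{cor:structure} occupy \S\ref{s:structure}, and Theorem~\ref{thm:stable} is proved in \S\ref{s:stable}. The last two sections do not depend on \S\S\ref{s:cochain}--\ref{s:period}.

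\subsection{Notation}

We write $\bF=\bF_q$ and use the following throughout.
\begin{itemize}
\item $\bP_{r,m}$: the stabilizer of $\bF^r$ in $\bG_{r+m}$.
\item $\cI(\Theta)$: the $\VI$-module {\bf induced} from a representation $\Theta$ of $\bG_r$. Its value on $\bF^{r+m}$ is $\Ind_{\bP_{r,m}}^{\bG_{r+m}}\Theta$.
\item $\cI(r)$: the projective module $\bk[\Inj(\bF^r,-)]$. We put $\bA=\cI(0)$.
\item $\rH_i^{\VI}$: the left derived functors of $\rH_0^{\VI}(M)(V)=M(V)/\sum_{U \subsetneq V} \operatorname{im} M(U)$. They vanish on induced modules for $i>0$ \cite[\S 3]{VI1}.
\item $t_i(M)$: the top degree of $\rH_i^{\VI}(M)$. The module $M$ is {\bf presented in degrees $\le g$} if $t_0(M),t_1(M) \le g$, and its {\bf regularity} is $\sup_{i \ge 1}(t_i(M)-i)$.
\item $\bD$: the algebra with basis $x^{[m]}$, $m \ge 0$, and product $x^{[m]}x^{[n]}=\qbin{m+n}{m}x^{[m+n]}$.
\end{itemize}
In any characteristic, $\bD$ acts on $\bigoplus_n \rH^t(\bG_n,M_n)$ as follows. For $a \in M_n^{\bG_n}$ put $ax^{[m]}=\sum_U a_U$. Here $U$ runs over the $n$-dimensional subspaces of $\bF^{n+m}$, and $a_U$ is the image of $a$ under any injection with image $U$. The functors $M \mapsto \rH^t(\bG_n,M_n)$ form a universal $\delta$-functor, so this extends uniquely to all $t$. The extension is inflation to $\bP_{n,m}$, followed by $M_n \to M_{n+m}$ and corestriction.

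\section{A $q$-derivation on cochains} \label{s:cochain}

In this section and the next, $\ell \ne p$.

\subsection{Framed flags}

A {\bf framed flag} in an $n$-dimensional space $V$ is a complete flag $0=V_0 \subset \cdots \subset V_n=V$ together with non-zero vectors $v_i \in V_i/V_{i-1}$. Let $X(V)$ be the set of these. The stabilizer of a framed flag in $\GL(V)$ is a $p$-group.

Let $\sigma \in X(V)$ and $U \subset U' \subset V$. After deleting repetitions, the spaces $(V_i \cap U'+U)/U$ form a complete flag in $U'/U$. If this flag jumps at $i$, then $v_i$ has a representative $u \in V_i \cap U'$, and we frame that step by the class of $u$. We obtain $\sigma|_{U'/U} \in X(U'/U)$. Restricting to a subquotient in two stages gives the same result as restricting directly: the flags agree by the modular law, and the same vector $u$ represents both framings.

\subsection{The algebra $R$}

Let $N(V)$ be the normalized chain complex of the simplicial set $X(V)^{\bullet+1}$. Since $p$ is invertible in $\bk$, it is a projective resolution of $\bk$ over $\bk[\GL(V)]$. For a $\VI$-module $M$, put
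\[
C(M)=\bigoplus_{n \ge 0} C(M)_n, \qquad C(M)_n=\Hom_{\bG_n}(N(\bF^n),M_n), \qquad R=C(\bA).
\]
We call $n$ the {\bf weight}. The functor $C$ is exact, $C(M)_n$ computes $\rH^*(\bG_n,M_n)$, and $R_0=\bk$. We view $f \in C^a(M)_n$ as a rule that assigns an element of $M(V)$ to every $n$-dimensional space $V$ and every tuple $(\sigma_0,\ldots,\sigma_a)$ in $X(V)$. The rule is compatible with isomorphisms, and vanishes when two consecutive entries coincide.

For $f \in C^a(M)_r$ and $g \in R^b_m$, define $fg \in C^{a+b}(M)_{r+m}$ by
\begin{equation} \label{eq:product}
(fg)(\sigma_0,\ldots,\sigma_{a+b})=\sum_{\substack{U \subset V \\ \dim U=r}} f(\sigma_0|_U,\ldots,\sigma_a|_U)\, g(\sigma_a|_{V/U},\ldots,\sigma_{a+b}|_{V/U}),
\end{equation}
where the map $M(U) \to M(V)$ is understood.

\begin{proposition} \label{prop:model}
This product makes $R$ a dg algebra and $C(M)$ a right dg $R$-module, and it induces the transfer product on cohomology. For a representation $\Theta$ of $\bG_r$, multiplication $C(\cI(\Theta))_r \otimes R \to C(\cI(\Theta))$ is a quasi-isomorphism.
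\end{proposition}

\begin{proof}
Each term of \eqref{eq:product} is a cup product, so the product is compatible with the differential. A triple product, bracketed in either way, is the same sum over chains $U \subset U' \subset V$, because restriction of framed flags is transitive.

Take $U=\bF^r \subset V=\bF^{r+m}$. Restriction of flags followed by the Alexander--Whitney map gives a $\bP_{r,m}$-equivariant chain map $N(V) \to N(U) \otimes N(V/U)$ over the identity of $\bk$. The unipotent radical is a $p$-group, so both sides are projective resolutions over $\bk[\bP_{r,m}]$, and the map is a homotopy equivalence. Applying $\Hom_{\bP_{r,m}}(-,\Theta)$ gives the multiplication map in weight $r+m$, by Frobenius reciprocity. This map is therefore a quasi-isomorphism, and on cohomology it is the K\"unneth map followed by inflation and Shapiro's isomorphism. For general $M$, the product of a cochain of weight $r$ with $R$ factors through $\cI(M_r) \to M$, which induces corestriction.
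\end{proof}

\subsection{Proof of Theorem~\ref{thm:cochain}}

For $\sigma \in X(H)$, let $\sigma^+ \in X(H \oplus \bF)$ be obtained by adding $H \oplus \bF$ at the top of the flag, framed by $(0,1)$. Define $d \colon R_n \to R_{n-1}$ by
\[
(df)(\sigma_0,\ldots,\sigma_a)=f(\sigma_0^+,\ldots,\sigma_a^+),
\]
with $d=0$ on $R_0$. This is a chain map. It induces restriction to $\bG_{n-1}$, since $\sigma \mapsto \sigma^+$ is $\bG_{n-1}$-equivariant.

Let $f$ and $g$ have weights $r$ and $m$. Evaluate $d(fg)$ on a tuple in $X(H)$. By \eqref{eq:product} we get a sum over $r$-dimensional subspaces $U$ of $V=H \oplus \bF$, and we split this sum in two.

If $U \subset H$ then $\sigma^+|_U=\sigma|_U$ and $\sigma^+|_{V/U}=(\sigma|_{H/U})^+$. These terms add up to $f\,d(g)$.

If $U \not\subset H$, put $U'=U \cap H$ and choose $(u,1) \in U$. This vector gives an isomorphism $U' \oplus \bF \to U$ which, for every $\sigma$, takes $(\sigma|_{U'})^+$ to $\sigma^+|_U$. The isomorphism $H/U' \to V/U$ takes $\sigma|_{H/U'}$ to $\sigma^+|_{V/U}$. So the term of $U$ equals the term of $U'$ in $d(f)g$. Given $U'$, the possible $U$ correspond to the classes of $u$ in $H/U'$, and there are $q^m$ of these. These terms therefore add up to $q^m d(f)g$. \qed

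\subsection{Iterates of the derivation}

Let $P$ be one of $1,w,w\ell,\ldots$. By the $q$-Lucas theorem, $\qbin{P}{i}=0$ in $\bk$ for $0<i<P$. Theorem~\ref{thm:cochain} and the $q$-binomial theorem now give
\begin{equation} \label{eq:iterate}
d^P(fg)=f\,d^P(g)+q^{Pm}d^P(f)\,g \qquad (f \in R,\ g \in R_m).
\end{equation}
The constant functions $1 \in R^0_m$ span a copy of $\bD$ in $R$, with $d(x^{[m]})=x^{[m-1]}$. A {\bf $P$-connection} on a non-negatively graded $\bD$-module is a linear map $\nabla$ that lowers weight by $P$ and satisfies $\nabla(ca)=c\,d^P(a)+q^{Pm}\nabla(c)a$ for $a \in \bD_m$.

\begin{lemma} \label{lem:onto}
A $P$-connection is surjective.
\end{lemma}

\begin{proof}
For $j \ge 0$ we have $cx^{[jP]}=\nabla(cx^{[(j+1)P]})-q^{(j+1)P^2}\nabla(c)x^{[(j+1)P]}$. By induction on the weight of $c$, every $cx^{[jP]}$ lies in the image. Take $j=0$.
\end{proof}

Quillen \cite[Theorem~4]{quillen} showed that $\rH^*(\bG_m,\bk)$ has Poincar\'e series
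\begin{equation} \label{eq:quillen}
\prod_{1 \le j \le m/w} \frac{1+z^{2jw-1}}{1-z^{2jw}}.
\end{equation}
For $b \le t$, the coefficient of $z^b$ is constant in the range $m \ge s(t)$. Combining this with Lemma~\ref{lem:onto}, we obtain:

\begin{corollary} \label{cor:range}
The map $d^P \colon \rH^b(\bG_{m+P},\bk) \to \rH^b(\bG_m,\bk)$ is surjective. It is bijective if $b \le t$ and $m \ge s(t)$.
\end{corollary}

\section{Periodicity in non-describing characteristic} \label{s:period}

\subsection{Connections on dg modules}

Fix $\delta$ and $P$ as in Theorem~\ref{thm:period}. Let $L$ be a right dg $R$-module that is bounded below and has non-negative weights. Let $R_+$ be the part of $R$ of positive weight. Consider the reduced bar complex and the bar resolution
\[
\overline{\rB}(L)=\bigoplus_{i \ge 0} L \otimes (R_+[1])^{\otimes i}, \qquad \rB(L)=\overline{\rB}(L) \otimes R.
\]
The differential of $\rB(L)$ is that of the tensor product, plus a term that multiplies the last factor $R_+$ into $R$. The augmentation $\rB(L) \to L$ is a quasi-isomorphism. Only finitely many $i$ occur in each weight, so $\overline{\rB}$ is exact and preserves quasi-isomorphisms. We say that $L$ is {\bf $\delta$-small} if the cohomology of $\overline{\rB}(L)$ lies in weights $\le \delta$ and cohomological degrees $\ge 0$.

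\begin{proposition} \label{prop:connection}
If $L$ is $\delta$-small then $\rH^t(L)$ carries a natural $P$-connection $\nabla$. The map $\nabla \colon \rH^t(L)_{n+P} \to \rH^t(L)_n$ is bijective for $n \ge \delta+s(t)$.
\end{proposition}

\begin{proof}
Let $\rB_j \subset \rB(L)$ be the tensor product of $R$ with the part of $\overline{\rB}(L)$ of weight $\le j$. This is a dg submodule, and $\rB_j/\rB_{j-1}=\overline{\rB}(L)_j \otimes R$ as complexes. These quotients are acyclic for $j>\delta$, and the filtration is finite in each weight. Hence $\rB_\delta \to L$ is a quasi-isomorphism.

Put $\nabla=1 \otimes d^P$ on $\rB_\delta$. In $\rB_\delta$, the extra term of the differential multiplies $R$ on the left by elements $f$ of weight $\le \delta<P$. For these $d^P(f)=0$, so $d^P(fg)=f\,d^P(g)$ by \eqref{eq:iterate}. Thus $\nabla$ is a chain map. It is natural in $L$, and by \eqref{eq:iterate} it induces a $P$-connection on cohomology. This connection is surjective by Lemma~\ref{lem:onto}.

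Let $\Phi_m$ be the mapping fiber of $d^P \colon R_{m+P} \to R_m$. By Corollary~\ref{cor:range}, it has no cohomology in degrees $\le t$ when $m \ge s(t)$. The mapping fiber of $\nabla \colon (\rB_\delta)_{n+P} \to (\rB_\delta)_n$ is filtered by the complexes $\overline{\rB}(L)_j \otimes \Phi_{n-j}$ with $j \le \delta$. The first factor has no cohomology in negative degrees. So for $n \ge \delta+s(t)$ the fiber has $\rH^t=0$, and $\nabla$ is injective on $\rH^t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:period}}

A $\VI$-module is {\bf semi-induced} if it has a finite filtration with induced quotients. Such modules have no local cohomology \cite[\S 1.1]{VI1}. We use the following consequence of Nagpal's shift theorem; see \cite[\S 4]{GL}. There is a finite complex
\[
0 \to M \to F^0 \to F^1 \to \cdots
\]
whose cohomology is the local cohomology of $M$, and in which each $F^i$ is filtered by finitely many modules induced from degrees $\le \delta(M)$. The complex $F$ represents the derived saturation of $M$, and so is functorial in $M$ in the derived category.

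If $\Theta$ is a representation of $\bG_r$, then Proposition~\ref{prop:model} shows that $\overline{\rB}(C(\cI(\Theta)))$ has cohomology $\rH^*(\bG_r,\Theta)$, placed in weight $r$. Now $F$ has a finite filtration by subcomplexes with quotients $\cI(\Theta)[-i]$, where $i \ge 0$ and $r \le \delta$. Hence the total complex $C(F)$ is $\delta$-small. The map $C(M) \to C(F)$ is a quasi-isomorphism in weights $>h(M)$, so Proposition~\ref{prop:connection} provides $\nabla$ with the stated properties. It is natural in $M$ because $F \mapsto \rB_\delta(C(F))$ preserves quasi-isomorphisms. \qed

\subsection{Sharpness}

\begin{proposition} \label{prop:sharp}
Let $\delta$ and $P$ be as in Theorem~\ref{thm:period}.
\begin{enumerate}[\rm \indent (a)]
\item There is a finitely generated module $M$ of degree $\delta$ for which the least eventual period of $\dim \rH^0(\bG_n,M_n)$ is $P$.
\item Suppose $\delta \ge w$, or $t \equiv 0$ or $-1 \pmod{2w}$. There is a finitely generated induced module $M$ of degree $\delta$ such that $\dim \rH^t(\bG_n,M_n)<\dim \rH^t(\bG_{n+P},M_{n+P})$ for $n=\delta+s(t)-1$. (Groups with $n=-1$ are read as zero.)
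\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bk_r$ for the trivial representation of $\bG_r$.

(a) We may assume $\delta \ge 1$. Let $b$ be the largest of $1,w,w\ell,\ldots$ that is at most $\delta$. Let $M$ be the direct sum of $\cI(\bk_\delta)$ and the kernel of the augmentation $\cI(\bk_b) \to \bA$. On $\bG_n$-invariants, the augmentation is multiplication by $\qbin{n}{b}$. By the $q$-Lucas theorem, this vanishes exactly when the residue of $n$ modulo $P$ lies in $[0,b)$. That condition has least period $P$.

(b) Let $\Theta$ be a representation of $\bG_\delta$ and $M=\cI(\Theta)$. By Proposition~\ref{prop:model},
\[
\rH^t(\bG_n,M_n)=\bigoplus_{b \le t} \rH^{t-b}(\bG_\delta,\Theta) \otimes \rH^b(\bG_{n-\delta},\bk).
\]
By \eqref{eq:quillen}, $\dim \rH^b(\bG_m,\bk)$ is non-decreasing in $m$. It increases strictly from $m=s(t)-1$ to $m=s(t)$ if $b \ge 0$ is $2s(t)-1$ or $2s(t)$. At least one such $b$ is at most $t$, and it suffices to arrange $\rH^{t-b}(\bG_\delta,\Theta) \ne 0$. If $t \equiv 0$ or $-1 \pmod{2w}$, take $b=t$ and $\Theta=\bk_\delta$. If $\delta \ge w$ then $\ell$ divides $|\bG_\delta|$, and we take $\Theta$ to be the $(t-b)$th syzygy of $\bk_\delta$.
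\end{proof}

\subsection{Specht modules and symmetric groups}

\begin{proof}[Proof of Corollary~\ref{cor:specht}]
In \cite[\S 6.2]{NSS} an exact sequence $0 \to L \to F \to F' \to Q \to 0$ is constructed in which $F$ and $F'$ are finitely generated, induced from degrees $\le |\mu|$, and $L_n \cong \bM_{\mu[n]}$ for $n \ge |\mu|+\mu_1$. Thus $\delta(L) \le |\mu|$. Since $F$ and $F'$ have no local cohomology, $h(L)=h(Q)$. Since $Q$ is presented in degrees $\le |\mu|$, we have $h(Q)<2|\mu|$ by \cite[Theorem~1.1]{GL}. Now apply Theorem~\ref{thm:period} to $L$.
\end{proof}

\begin{remark}
The same argument applies to $\FI$-modules. One replaces framed flags by total orders, $q$ by $1$, and $s(t)$ by Nakaoka's bound $2t$, and uses the semi-induced complex of \cite[\S 2]{NS}. The resulting period is the least power of $\ell$ exceeding the degree. This is the period asserted in \cite[\S 1.2]{NS}, for which a gap in the proof is reported in \cite[\S 6.1]{NSS}.
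\end{remark}

\section{$\VI$-modules in describing characteristic} \label{s:structure}

For the rest of the paper, $\ell=p$. We use that submodules of finitely generated $\VI$-modules are finitely generated \cite{PS,SS}. A $\VI$-module is {\bf bounded} if it vanishes in all large degrees. Finitely generated torsion modules are bounded.

\subsection{Polynomial functors}

A functor $Z$ from finite dimensional $\bF$-vector spaces and {\it all} linear maps to $\bk$-vector spaces is {\bf polynomial of degree $\le e$} if
\begin{equation} \label{eq:poly}
\sum_{A \subset \{0,\ldots,e\}} (-1)^{|A|} \Big(u+\sum_{i \in A} \tau_i\Big)_*=0
\end{equation}
for all linear maps $u,\tau_0,\ldots,\tau_e \colon V \to U$. We allow infinite dimensional values. The basic example is $T^e(V)=(\bk \otimes_{\bZ} V)^{\otimes e}$. The constant functor $Z(0)$ is a summand of $Z$. If we put $\Sigma M(V)=M(V \oplus \bF)$, then $\Sigma Z=Z \oplus \Delta Z$ with $\Delta Z$ of degree $\le e-1$. We regard $Z$ as a $\VI$-module by restriction.

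\begin{lemma} \label{lem:linear}
Suppose that $M$ is polynomial of degree $\le e$, or that $M_n=0$ for $n>e$. Then $t_i(M) \le e+i$ for all $i \ge 0$.
\end{lemma}

\begin{proof}
We adapt Gan's long exact sequence for $\FI$-modules \cite{gan}. Let $H$ run over the complements to $\bF$ in $V \oplus \bF$. For a $\VI$-module $F$ there is a natural sequence
\[
0 \to \bigoplus_H \rH_0^{\VI}(F)(H) \to \rH_0^{\VI}(\Sigma F)(V) \to \rH_0^{\VI}(F)(V \oplus \bF) \to 0.
\]
It is exact for $F=\cI(j)$. Indeed, the middle term then has a basis of injections $\bF^j \to V \oplus \bF$ whose projection to $V$ is surjective, and the image of such a map is either some $H$ or the whole space. The functor $\Sigma$ is exact, and $\Sigma\cI(j)$ is a sum of copies of $\cI(j)$ and $\cI(j-1)$. A projective resolution of $M$ therefore gives exact sequences
\[
\bigoplus_H \rH_i^{\VI}(M)_{n-1} \to \rH_i^{\VI}(\Sigma M)_{n-1} \to \rH_i^{\VI}(M)_n \to \bigoplus_H \rH_{i-1}^{\VI}(M)_{n-1}.
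\]
The component $H=V$ of the first map is induced by $M \to \Sigma M$. So its cokernel is a quotient of $\rH_i^{\VI}(M')_{n-1}$, where $M'=\Delta M$ in the first case and $M'=\Sigma M$ in the second. In both cases $M'$ satisfies the hypothesis with $e-1$ in place of $e$. The vanishing of $\rH_i^{\VI}(M)_n$ for $n>e+i$ now follows by induction on $n$, simultaneously for all $e$ and $i$. (If $e<0$ then $M=0$.)
\end{proof}

It follows that such an $M$ has a resolution
\begin{equation} \label{eq:resolution}
\cdots \to F_1 \to F_0 \to M \to 0, \qquad F_i=\bigoplus_{j \le e+i} \cI(j) \otimes_{\bk} L_{i,j}.
\end{equation}
Indeed, by induction the $i$th syzygy is generated in degrees $\le e+i$, and we take $L_{i,j}$ to be its value on $\bF^j$. A group acting on $M$ acts on this resolution through the spaces $L_{i,j}$.

\subsection{The structure theorem}

For a $\VI$-module $Z$ with an action of $\bG_r$, define
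\[
\cI_r(Z)(V)=\Big( \bigoplus_{\iota \in \Inj(\bF^r,V)} Z(V/\iota(\bF^r)) \Big)_{\bG_r}.
\]
This is a $\VI$-module, it is exact in $Z$, and $\cI_r(Z)_{r+m}=\Ind_{\bP_{r,m}}^{\bG_{r+m}} Z(\bF^m)$. If $Z$ is a polynomial functor with an action of $\bG_r$, we call $\cI_r(Z)$ {\bf standard}. Constant functors give the induced modules.

The class of {\bf tame} modules is the smallest class that contains the bounded modules and the standard modules, and that contains the third term of a short exact sequence whenever it contains the other two.

\begin{lemma} \label{lem:tame}
If $M$ is tame then $\sup_{i \ge 0}(t_i(M)-i)<\infty$.
\end{lemma}

\begin{proof}
This condition has the two-out-of-three property, and holds for bounded modules by Lemma~\ref{lem:linear}. The module $\cI_r(\cI(j) \otimes L)$ is induced from degree $r+j$. Applying $\cI_r$ to \eqref{eq:resolution} therefore gives $t_i(\cI_r(Z)) \le r+e+i$ when $Z$ has degree $\le e$.
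\end{proof}

\begin{theorem} \label{thm:structure}
Every $\VI$-module presented in finite degrees is tame.
\end{theorem}

The proof is an induction along the following Serre subcategories of the category of finitely generated $\VI$-modules. Let $\cK_{-1}$ consist of the finitely generated bounded modules. For $r \ge 0$, let $\cK_r$ be generated by $\cK_{r-1}$ and the pointwise tensor products $\cI(r) \otimes T^e$ with $e \ge 0$. These products are finitely generated, in degrees $\le r+e$.

\subsection{Ideals in group algebras}

Fix a finite dimensional space $V$. Let $S(U)$ be the group algebra of the additive group $\Hom(V,U)$. Then $S$ is a functor on all linear maps, with values in commutative algebras. By an ideal of $S$ we mean a subfunctor whose values are ideals. Let $J \subset S$ be the $\VI$-submodule spanned by the injections.

For $W \subset V$, let $\fm_W$ be the ideal generated by the elements $[\tau]-1$ with $\tau(W)=0$. It is the kernel of $S \to \bk[\Hom(W,-)]$, and
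\[
\fm_W+\fm_{W'}=\fm_{W \cap W'}.
\]
We need a form of the Artin--Rees lemma that is uniform in $U$.

\begin{lemma} \label{lem:AR}
For every ideal $\fb$ of $S$ and every $W$, there is an $m$ with $\fb \cap \fm_W^m \subset \fb\,\fm_W$.
\end{lemma}

\begin{proof}
Extend all functors by direct limits to the space $\bF^\infty$ with basis $e_1,e_2,\ldots$. Every finite dimensional space is a retract of $\bF^\infty$, so it suffices to prove the inclusion there. The algebra $S(\bF^\infty)$ is generated by the elements $[\phi \otimes e_j]$ with $\phi \in V^*$. The ideal $\fm_W$ is generated by the elements $[\phi \otimes e_j]-1$ with $\phi(W)=0$. Hence, for some finite $c$, the Rees algebra $\bigoplus_i \fm_W^i$ is an $\fS_\infty$-equivariant quotient of $\bk[y_{a,j} : 1 \le a \le c,\ j \ge 1]$, where $\fS_\infty$ permutes the index $j$.

Cohen's theorem \cite{cohen,HS} states that every $\fS_\infty$-stable ideal of this polynomial ring is generated by finitely many orbits. So the graded ideal $\bigoplus_i (\fb \cap \fm_W^i)$ of the Rees algebra is generated in degrees $<m$ for some $m$. Then $\fb \cap \fm_W^m=\sum_{i<m} \fm_W^{m-i}(\fb \cap \fm_W^i) \subset \fb\,\fm_W$.
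\end{proof}

\begin{lemma} \label{lem:product}
Let $\fc=\fm_{W_1} \cdots \fm_{W_j}$, where $j \ge 0$ and $\dim W_i \le r$ for all $i$. Then:
\begin{enumerate}[\rm \indent (a)]
\item $S/\fc \in \cK_r$.
\item If $r \ge 0$ then $S/(J+\fc) \in \cK_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\dim W \le r$. Choosing a complement $W'$ gives
\[
S=\bk[\Hom(W,-)] \otimes \bk[\Hom(W',-)].
\]
The first factor is a finite sum of modules $\cI(r')$ with $r' \le r$. The ideal $\fm_W$ is generated by the augmentation ideal $\mathfrak{n}$ of the second factor. Since $\mathfrak{n}/\mathfrak{n}^2$ is a finite sum of copies of $T^1$, each $\mathfrak{n}^e/\mathfrak{n}^{e+1}$ is a quotient of a finite sum of copies of $T^e$. Thus $S/\fm_W^m \in \cK_r$ for all $m$.

By Lemma~\ref{lem:AR}, $S/\fb\fm_W$ is a quotient of $S/(\fb \cap \fm_W^m)$ for some $m$, and the latter embeds in $S/\fb \oplus S/\fm_W^m$. The claim follows by induction on $j$.

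(b) For $K \subset V$, let $J_K \subset S$ be the $\VI$-submodule spanned by the maps with kernel exactly $K$. Put $S_a=\bigoplus_{\dim K \le a} J_K$, so that $S_0=J$. It suffices to show that, for $a=\dim K \ge 1$, the image of $J_K$ in $S/(S_{a-1}+\fc)$ lies in $\cK_{r-1}$.

Let $S'=\bk[\Hom(V/K,-)]$, a subalgebra of $S$ containing $J_K$. Let $\fc' \subset S'$ be the product of the ideals $\fm_{W_i/K}$ over those $i$ with $K \subset W_i$. Since $\dim W_i/K \le r-1$, part (a) gives $S'/\fc' \in \cK_{r-1}$. Hence $J_K/(J_K \cap \fc') \in \cK_{r-1}$.

It remains to show that $J_K \cap \fc'$ has torsion image in $S/(S_{a-1}+\fc)$. Let $\xi \in (J_K \cap \fc')(U)$. Put $U'=U \oplus \bigoplus_i V/W_i$, where $i$ runs over the indices with $K \not\subset W_i$. For these $i$, let $\tau_i \colon V \to U'$ be the projection to the summand $V/W_i$. Then
\[
\xi \prod_{K \not\subset W_i} (1-[\tau_i]) \in \fc(U').
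\]
On expanding the product we get $\xi$, plus a combination of maps with kernel $K \cap \bigcap_{i \in A} W_i$ for non-empty sets $A$ of such indices. These kernels are strictly smaller than $K$. So $\xi$ maps into $(S_{a-1}+\fc)(U')$, as required.
\end{proof}

\begin{proposition} \label{prop:key}
Let $W_0 \subset V$ have dimension $r$, and let $e \ge 0$. Put
\[
\fa=\fm_{W_0}^{e+1}, \qquad \fb=\prod_{W \ne W_0} \fm_W^{e+1}, \qquad Q(V,W_0)=J/(J \cap \fa+J \cap \fb),
\]
where $W$ runs over the other $r$-dimensional subspaces of $V$. Then $Q(V,W_0) \in \cK_{r-1}$.
\end{proposition}

\begin{proof}
We have $\fm_{W \cap W_0}^{2e+1}=(\fm_{W_0}+\fm_W)^{2e+1} \subset \fa+\fm_W^{e+1}$. Thus $\fa+\fb$ contains the product of the ideals $\fm_{W \cap W_0}^{2e+1}$, and each $W \cap W_0$ has dimension $\le r-1$. Put $\fc=\fa\fb$. By the two parts of Lemma~\ref{lem:product}, in the Serre quotient by $\cK_{r-1}$ we have
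\[
S=\fa+\fb, \qquad S=J+\fc.
\]
We continue in this quotient. Since $\fc \subset \fa \cap \fb$, the modular law gives $\fa=J \cap \fa+\fc$ and $\fb=J \cap \fb+\fc$. Hence $S=J \cap \fa+J \cap \fb+\fc$. Intersecting with $J$ gives $J=J \cap \fa+J \cap \fb$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Call a finitely generated module $Q$ {\bf good} if, in every direct sum $Q^{\oplus \kappa}$ of copies of $Q$, every submodule generated in finite degrees is tame. Here $\kappa$ may be infinite.

\begin{lemma} \label{lem:good}
The good modules form a Serre subcategory. If $Q$ is good, then every quotient of $Q^{\oplus \kappa}$ that is presented in finite degrees is tame.
\end{lemma}

\begin{proof}
A quotient as in the second statement has a kernel generated in finite degrees, so it is the quotient of one tame module by another. For the first statement, consider an exact sequence $0 \to Q' \to Q \to Q'' \to 0$ of finitely generated modules.

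Suppose $Q$ is good. Then $Q'$ clearly is. A submodule of $(Q'')^{\oplus \kappa}$ generated in finite degrees has a preimage in $Q^{\oplus \kappa}$ generated in finite degrees. This preimage and $(Q')^{\oplus \kappa}$ are tame, so $Q''$ is good.

Suppose $Q'$ and $Q''$ are good, and let $L \subset Q^{\oplus \kappa}$ be generated in finite degrees. Its image $L''$ in $(Q'')^{\oplus \kappa}$ is tame, so $t_1(L'')<\infty$ by Lemma~\ref{lem:tame}. The kernel of $L \to L''$ is therefore generated in finite degrees, and so is tame. Hence $L$ is tame.
\end{proof}

A module presented in degrees $\le g$ is a quotient of a sum of copies of $\bigoplus_{r \le g} \cI(r) \in \cK_g$. By Lemma~\ref{lem:good}, it is enough to show that all objects of $\cK_r$ are good. This is clear for $r=-1$. Assume it for $\cK_{r-1}$. We must show that $\cI(r) \otimes T^e$ is good.

Put $T=(T^e)^{\oplus \kappa}$, and let $L \subset \cI(r) \otimes T$ be generated in degrees $\le g$. Consider the category of pairs $(V,W)$ with $W \subset V$ of dimension $r$, in which a morphism $(V,W) \to (V',W')$ is a linear map $V \to V'$ taking $W$ isomorphically to $W'$. Following \cite{djament}, a functor $Y$ on this category gives a $\VI$-module
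\[
\omega(Y)(V)=\bigoplus_W Y(V,W),
\]
and $\omega$ is exact. We have $\cI(r) \otimes T=\omega(E)$, where $E(V,W)=\bk[\Inj(\bF^r,W)] \otimes T(V)$. Write $z_W$ for the components of an element $z \in \omega(E)(V)$.

Suppose $u \colon V \to U$ is injective on $W$ and $\tau_0,\ldots,\tau_e$ vanish on $W$. All the maps in \eqref{eq:poly} then agree on $W$, and $T$ has degree $\le e$. So
\begin{equation} \label{eq:difference}
\sum_{A \subset \{0,\ldots,e\}} (-1)^{|A|} \Big(u+\sum_{i \in A} \tau_i\Big)_* z_W=0.
\end{equation}
Let $L' \subset \omega(E)$ be the $\VI$-submodule generated by all components $z_W$ of all $z \in L(\bF^n)$ with $n \le g$. It contains $L$.

\medskip\noindent
{\bf Step 1: $L'$ is tame.} Let $Y \subset E$ be the subfunctor generated by the same components. Then $L' \subset \omega(Y)$. The space $\omega(Y)(U)$ is spanned by the elements $u_*z_W$, where $V=\bF^n$ with $n \le g$, and $u \colon V \to U$ is injective on $W$. If $\dim U \ge (e+2)g$, we can choose $\tau_0,\ldots,\tau_e \colon V \to U$, each with kernel $W$, so that the images of $u,\tau_0,\ldots,\tau_e$ are independent. Every map in \eqref{eq:difference} with $A \ne \emptyset$ is then injective, so $u_*z_W \in L'(U)$. Thus $\omega(Y)/L'$ is bounded, and it suffices to show that $\omega(Y)$ is tame.

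Filter $T^e(V)$ by the number of tensor factors that lie in $W$. This gives a finite filtration of $E$ whose quotients are direct sums of the functors
\[
\bk[\Inj(\bF^r,W)] \otimes T^a(W) \otimes T^{e-a}(V/W), \qquad 0 \le a \le e.
\]
Intersect this filtration with $Y$. Each graded piece $Y'$ of $Y$ is a subfunctor of such a sum, so a morphism acts on $Y'$ only through the maps it induces on $W$ and $V/W$. It follows that $\omega(Y')=\cI_r(Z)$, where $Z(H)=Y'(\bF^r \oplus H,\bF^r)$ is polynomial of degree $\le e$. Hence $\omega(Y)$ is a finite extension of standard modules.

\medskip\noindent
{\bf Step 2: $L'/L$ is tame.} Let $z \in L(V)$, where $V=\bF^n$ with $n \le g$. Define $S \to \omega(E)$ by $[u] \mapsto u_*z_W$ if $u$ is injective on $W$, and $[u] \mapsto 0$ otherwise. By \eqref{eq:difference}, this map kills $\fm_W^{e+1}$. In particular, $\xi z_W=0$ for $\xi \in J \cap \fm_W^{e+1}$.

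Fix $W_0$, and let $\fa$ and $\fb$ be as in Proposition~\ref{prop:key}. If $\xi \in J \cap \fa$ then $\xi z_{W_0}=0$. If $\xi \in J \cap \fb$ then $\xi$ kills every other component of $z$, so $\xi z_{W_0}=\xi z$ lies in $L$. The submodule of $L'/L$ generated by $z_{W_0}$ is therefore a quotient of $Q(V,W_0)$.

There are only finitely many pairs $(V,W_0)$ here. Let $Q$ be the direct sum of the corresponding modules $Q(V,W_0)$. Then $Q \in \cK_{r-1}$ by Proposition~\ref{prop:key}, so $Q$ is good, and $L'/L$ is a quotient of a sum of copies of $Q$. By Step~1 and Lemma~\ref{lem:tame},
\[
t_1(L'/L) \le \max(t_1(L'),t_0(L))<\infty.
\]
So $L'/L$ is presented in finite degrees, and it is tame by Lemma~\ref{lem:good}.

\medskip
Since $L'$ and $L'/L$ are tame, so is $L$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
(a) Restriction of scalars to $\bF_p$ does not change the numbers $t_i$, so we may take $\bk=\bF_p$. If there were modules presented in degrees $\le g$ with arbitrarily large regularity, their direct sum would be presented in degrees $\le g$ and have infinite regularity. This contradicts Theorem~\ref{thm:structure} and Lemma~\ref{lem:tame}.

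(b) Run the proof of Theorem~\ref{thm:structure} with only finite direct sums. Every module that occurs is then finitely generated. So $\dim M_n$ is eventually an integer combination of functions $\qbin{n}{r} \dim Z(\bF^{n-r})$, where $Z$ is a polynomial functor with finite dimensional values. The first factor is a polynomial in $q^n$, and the second is a polynomial in $n$.
\end{proof}

\section{Stability in describing characteristic} \label{s:stable}

\subsection{Polynomial coefficients}

We use two known vanishing theorems.
\begin{itemize}
\item We have $\rH_a(\bG_m,\bF_p)=0$ for $a>0$ and $m \ge \alpha a+2$. This follows from \cite[Corollary~C]{GKRW}.
\item Let $Z$ be a polynomial functor with finite dimensional values over $\bF_q$ and $Z(0)=0$. Then $\rH_a(\bG_m,Z(\bF^m))=0$ for $m$ large compared with $a$. This is a theorem of Betley \cite{betley}; see also \cite[Appendix]{FFSS}.
\end{itemize}
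We need the second with the slope of the first. We obtain it from the linear resolution \eqref{eq:resolution}, a method used for other polynomial coefficient systems in \cite{MPP}.

By the K\"unneth formula, $H \mapsto \rH_b(\Hom(H,\bF^j),\bk)$ is a contravariant polynomial functor of degree $\le b$. It vanishes at $H=0$ when $b>0$. The same holds for cohomology, with the variance reversed.

\begin{proposition} \label{prop:vanishing}
Let $Z$ be a covariant or contravariant polynomial functor of degree $\le e$, and let $m \ge \alpha a+e+2$. Then $\rH_a(\bG_m,Z(\bF^m))$ and $\rH^a(\bG_m,Z(\bF^m))$ equal $Z(0)$ if $a=0$, and vanish if $a>0$.
\end{proposition}

\begin{proof}
The first theorem above handles the constant summand, so assume $Z(0)=0$. By restricting and then extending scalars, we may take $\bk=\bF_q$. The functor $Z$ is a filtered union of subfunctors with finite dimensional values, so we may assume that its values are finite dimensional. Linear duality exchanges homology and cohomology, and the inverse transpose automorphism of $\bG_m$ exchanges the two variances. It thus suffices to treat homology of covariant functors. We induct on $a$.

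The resolution \eqref{eq:resolution} of $Z$ gives a spectral sequence
\[
\mathrm{E}^1_{i,c}=\rH_c(\bG_m,F_i(\bF^m)) \implies \rH_{i+c}(\bG_m,Z(\bF^m)).
\]
We claim that $\mathrm{E}^1_{i,c}=0$ if $c>0$ and $i+c \le a$. By Shapiro's lemma, this term is a sum of groups $\rH_c(\Hom(\bF^{m-j},\bF^j) \rtimes \bG_{m-j},\bk)$ with $j \le e+i$. For such $j$ we have $m-j \ge \alpha c+2$, because $\alpha \ge 1$. The Hochschild--Serre spectral sequence reduces the claim to the vanishing of
\[
\rH_{c-b}\big(\bG_{m-j},\rH_b(\Hom(\bF^{m-j},\bF^j),\bk)\big), \qquad 0 \le b \le c.
\]
For $b=0$ this is the case of trivial coefficients. For $b>0$ it follows by induction, since $c-b<a$ and $m-j \ge \alpha(c-b)+b+2$. This proves the claim.

Hence $\rH_a(\bG_m,Z(\bF^m))$ is the $a$th homology of the complex of coinvariants $F_\bullet(\bF^m)_{\bG_m}$. The coinvariants of $\cI(j)_m$ are $\bk$ for all $m \ge j$. As $m \ge e+a+1$, this complex is independent of $m$ in homological degrees $\le a+1$. So $\rH_a(\bG_m,Z(\bF^m))$ is independent of $m$ throughout the stated range, and it vanishes by Betley's theorem.
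\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

Since $q=0$ in $\bk$, all $q$-binomial coefficients equal $1$, and $x^{[m]}=x^m$ with $x=x^{[1]}$. Call a $\VI$-module $M$ {\bf stable} if there is an $N$ such that $x$ is bijective on $\rH^t(\bG_n,M_n)$ for all $t \ge 0$ and $n \ge \alpha t+N$. Bounded modules are stable. Multiplication by $x$ is a morphism of $\delta$-functors, so by the five lemma stability has the two-out-of-three property, at the cost of replacing $N$ by $N+2$.

Let $M=\cI_r(Z)$ be standard, with $Z$ of degree $\le e$. By Shapiro's lemma we may regard $x^m$, on the part of weight $r$, as a map
\begin{equation} \label{eq:inflation}
\rH^t(\bG_r,Z(0)) \to \rH^t(\bP_{r,m},Z(\bF^m)).
\end{equation}
This map is inflation followed by the inclusion $Z(0) \subset Z(\bF^m)$. Indeed, by naturality it suffices to check this for constant $Z$. In that case both maps are morphisms of $\delta$-functors in the $\bG_r$-module $Z(0)$, and they agree for $t=0$.

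The kernel of $\bP_{r,m} \to \bG_r$ is $\Pi=\Hom(\bF^m,\bF^r) \rtimes \bG_m$, whose first factor acts trivially on $Z(\bF^m)$. There is thus a spectral sequence
\[
\rH^a\big(\bG_m,Z(\bF^m) \otimes \rH^b(\Hom(\bF^m,\bF^r),\bk)\big) \implies \rH^{a+b}(\Pi,Z(\bF^m)).
\]
The coefficients form a polynomial functor of degree $\le e+b$, which vanishes at $0$ if $b>0$. Suppose $m \ge \alpha t+e+2$. Then Proposition~\ref{prop:vanishing} applies whenever $a+b \le t$. It shows that $\rH^0(\Pi,Z(\bF^m))=Z(0)$, and that $\rH^c(\Pi,Z(\bF^m))=0$ for $0<c \le t$. Hence \eqref{eq:inflation} is an isomorphism. Comparing $m$ with $m+1$, we see that $M$ is stable, with $N=r+e+2$.

All tame modules are therefore stable. By Theorem~\ref{thm:structure}, so are all modules presented in finite degrees.

It remains to see that $N$ depends only on $q$ and $g$. By restriction of scalars we may take $\bk=\bF_p$. Suppose that for every $N$ there is a module presented in degrees $\le g$ for which $N$ fails. The direct sum of these modules is presented in degrees $\le g$, so it is stable for some $N$. This $N$ then works for each summand, which is a contradiction. \qed

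\end{document}
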